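\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Associativity and the BG normalization]
{Separability, Associativity and the Birkhoff-Gustavson Normalization
of Harmonic Oscillators with Polynomial and Analytic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when an isotropic harmonic oscillator perturbed by an odd potential
has the same second-order Birkhoff-Gustavson (BG) normal form as one
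perturbed by an even potential. All such odd potentials are found among
polynomials in any number of variables, among analytic germs in two
variables, and among analytic germs in any number of variables whose cubic
part is a cube. The first obstruction is the WDVV associativity system.
Separability is necessary for homogeneous potentials in every dimension,
but non-separable families appear once homogeneity is dropped.
\end{abstract}
\maketitle

\section{Introduction}
For a natural Hamiltonian system on the plane, separability is decided by
the classical criterion of Bertrand and Darboux \cite{D}. The
Birkhoff-Gustavson (BG) normalization (\cite{G}, \cite{M}) has a different
purpose: it approximates the motion near a resonant equilibrium, whether
or not the system is integrable. Uwano discovered that the BG normal form
(BGNF) nevertheless detects separability. He treated cubic potentials in
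\cite{U1}, degrees five and seven in \cite{U2}, and then all odd degrees.
Put $H_0=\frac12(|p|^2+|q|^2)$ for $q,p\in\R^n$.

\begin{theorem}[\cite{U3}]\label{uwano}
Let $n=2$ and let $V$ be a homogeneous polynomial of odd degree
$\delta\ge3$. There is a homogeneous $U$ of degree $2\delta-2$ such that
the BGNFs of $H_0+V(q)$ and $H_0+U(q)$ agree through degree $2\delta-2$
exactly when $V$ separates in rotated Cartesian coordinates. In that case
$U$ separates in the same coordinates.
\end{theorem}

We know of no later result on this question that goes beyond two degrees
of freedom or beyond homogeneous potentials. This paper removes both
restrictions.

A \emph{potential} will be a real analytic germ at $0\in\R^n$ without
terms of degree $\le2$. We write $f^{(m)}$ for the homogeneous part of
degree $m$ of $f$, $\ord f$ for the lowest degree occurring in $f$, and
$E=q\cdot\pa_q$. An \emph{orthogonal sum} is a sum of functions of
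disjoint sets of orthonormal coordinates. A potential is \emph{separable}
if it is an orthogonal sum of functions of one variable.

\begin{definition}
Let $V$ be an odd potential. A \emph{partner} of $V$ is an even potential
$U$ such that the BGNFs of $H_0+\varepsilon V$ and $H_0+\varepsilon^2U$
agree through order $\varepsilon^2$. The \emph{prepotential} of $V$ is
\[
F=\sum_{m}\frac{V^{(m)}}{m(m-2)},\qquad\text{so that}\qquad V=E(E-2)F .
\]
\end{definition}

For $V$ and $U$ as in Theorem~\ref{uwano}, the term of order
$\varepsilon^k$ has degree $2+k(\delta-2)$, so this is the notion used
there. Two kinds of prepotentials will be needed for the analytic case.

\begin{definition}\label{blocks}
(a) Let $\nu(\tau)\in\R^m$ and $\rho(\tau)\in\R$ be even analytic germs
with $\nu(0)\ne0$. Define $u(q)$ near $0\in\R^m$ by $\nu(u)\cdot q=u$.
A \emph{developable block} is a function
\[
F(q)=\frac12\int_0^{u(q)}\bigl(\nu(\tau)\cdot q-\tau\bigr)^2\rho(\tau)\,d\tau .
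\]
(b) Let $L(\tau)$ be an even analytic germ of real symmetric $2\times2$
matrices, let $\kappa\in\R$, and let $e\in\R^2$ be such that $e$ and
$L(0)e$ are independent. Define $Z(t,\tau)\in\R^2$ by
\begin{equation}\label{Z}
Z_{tt}=-\kappa Z,\qquad Z_\tau=L(\tau)Z_t,\qquad Z(0,0)=0,\qquad Z_t(0,0)=e .
\end{equation}
A \emph{conic block} is the potential $F$ on $\R^2$ with
$(\Hess F)(Z(t,\tau))=tI+\int_0^\tau L$.
\end{definition}

\begin{theorem}[main theorem]\label{main}
Let $V$ be an odd potential on $\R^n$, with prepotential $F$.
\begin{enumerate}
\item[(I)] Let $n$ be arbitrary and $V$ a polynomial. Then $V$ has a
partner if and only if it is an orthogonal sum of polynomials in one
variable and of polynomials in two variables of the form
\begin{equation}\label{exc}
f(x)+c\,(3x^2z+z^3).
\end{equation}
In particular, if $V$ is homogeneous or has no cubic part, it has a
partner if and only if it is separable.
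\item[(II)] Let $n$ be arbitrary and let $V^{(3)}$ be the cube of a
linear form, possibly zero. Then $V$ has a partner if and only if $F$ is
an orthogonal sum of developable blocks. If such a $V$ is real analytic
on all of $\R^n$, it has a partner if and only if it is separable.
\item[(III)] Let $n=2$. Then $V$ has a partner if and only if $F$ is
separable, a developable block or a conic block.
\end{enumerate}
Whenever a partner exists, it is unique and equals
\begin{equation}\label{partner}
U=-\frac12\sum_{m,l}\frac{m+l-1}{ml}\,\nabla V^{(m)}\cdot\nabla V^{(l)} .
\end{equation}
\end{theorem}

Theorem~\ref{uwano} is the homogeneous planar case of (I) and
(\ref{partner}); it is not used in our proof. The Hessians of a separable
potential commute with each other, so (\ref{exc}) is not separable when
$c\neq0$ and $\deg f\ge5$. For example, the non-separable potential
$x^5+3x^2z+z^3$ has the partner
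\[
-\tfrac92x^8-14x^5z-\tfrac52(x^4+6x^2z^2+z^4).
\]
The germs that we do not classify are the non-polynomial ones with
$n\ge3$ whose cubic part is not a cube. For these,
Theorem~\ref{hierarchy} still gives necessary and sufficient equations.

Some ingredients are known. Second-order averages for the isotropic
oscillator appear in the work of Yamaguchi and Nambu \cite{YN}, who relate
separability of even planar potentials to renormalization group
equations, and in that of Guillemin, Uribe and Wang \cite{GUW} on band
invariants. Lemma~\ref{john} is an analogue for ellipses of John's range
condition for the X-ray transform \cite{J}. The associativity equations
come from topological field theory, where (\ref{exc}) is the familiar
two-dimensional solution with a constant unit \cite{Du}. Here neither a
unit nor quasi-homogeneity is assumed, but the metric is positive definite.

Section~2 classifies the polynomial solutions of the associativity
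equations and constructs the analytic blocks. Section~3 computes the BGNF
and turns the existence of a partner into a sequence of quadratic
equations for $F$, of which associativity is the first. Section~4 proves
Theorem~\ref{main}, with sufficiency in 4.1 and necessity in 4.2. Two
integral identities are proved in the appendices.

\section{Separability and the associativity equations}
Put $A=\Hess F$. The associativity, or WDVV, equations for the Euclidean
metric are
\begin{equation}\label{wdvv}
[\pa_iA,\pa_jA]=0\qquad(1\le i,j\le n).
\end{equation}
Subscripts on $F$ denote partial derivatives.

\subsection{Homogeneous solutions}
For cubic forms the next lemma is the known description of orthogonally
decomposable tensors \cite{BDHR}. Maximizing on the sphere is a standard
device in that setting.

\begin{lemma}\label{hom}
A real form $F$ of degree $m\ge3$ that satisfies (\ref{wdvv}) is separable.
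\end{lemma}

\begin{proof}
Let $F\neq0$. After changing its sign if necessary, choose orthonormal
coordinates $(x,y)\in\R\times\R^{n-1}$ such that $F$ has a maximum
$\lambda>0$ on the unit sphere at $(1,0)$. Then
\[
F=\lambda x^m+\tfrac12x^{m-2}\,y^Tgy+O(|y|^3),\qquad g\le m\lambda I .
\]
For $i,j\ge2$, (\ref{wdvv}) gives
\begin{equation}\label{row}
\sum_kF_{11k}F_{kij}=\sum_kF_{1ik}F_{1jk}.
\end{equation}
At $(1,0)$ this reads $m(m-1)\lambda g=g^2$. Since
$m(m-1)\lambda>m\lambda$, we get $g=0$.

Suppose that some monomial of $F$ contains both $x$ and $y$, and let
$l\ge3$ be the least $y$-degree of such a monomial. In (\ref{row}) only
$F_{111}F_{1ij}$ can contribute in $y$-degree $l-2$, and for some $i,j$ it
does. This is a contradiction. Hence $F=\lambda x^m+F'(y)$, and induction
on $n$ applies.
\end{proof}

\subsection{Polynomial solutions}
\begin{theorem}\label{poly}
A real polynomial $F$ without terms of degree $\le2$ satisfies
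(\ref{wdvv}) if and only if it is an orthogonal sum of polynomials in one
variable and polynomials of the form (\ref{exc}).
\end{theorem}

No parity is assumed here. The proof needs two lemmas.

\begin{lemma}\label{jac}
Let $P,Q\in\mathbb C[x,z]$ satisfy $P_xQ_z=P_zQ_x$, $P_{xz}=Q_{xx}$ and
$\deg_xP>\deg_xQ\ge1$. Then $P_z=Q_z=0$.
\end{lemma}

\begin{proof}
The kernel of a nonzero derivation of $\mathbb C[x,z]$ has the form
$\mathbb C[u]$ for a polynomial $u$ \cite{NN}. Apply this to
$P_x\pa_z-P_z\pa_x$. We get $P=\varphi(u)$ and $Q=\chi(u)$, with
$d=\deg\varphi-\deg\chi\ge1$ and $u_x\ne0$. Let $\mathrm{lm}$ be the
leading monomial for the lexicographic order with $z>x$. Then
$\mathrm{lm}(P_x)=\mathrm{lm}(u)^d\,\mathrm{lm}(Q_x)$. If $u$ involved
$z$, we would have
$\mathrm{lm}(P_{xz})=\mathrm{lm}(P_x)/z\ge\mathrm{lm}(Q_x)$. But every
monomial of $Q_{xx}$ is smaller than $\mathrm{lm}(Q_x)$.
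\end{proof}

Let $F$ be a solution as in Theorem~\ref{poly}. Choose orthonormal
coordinates $y_1,\dots,y_n$, integers $k_1\ge\dots\ge k_s\ge2$ with
$0\le s\le n$, and $\theta\in(0,1]$ larger than every $1/k_i$. Give $y_i$
the weight $w_i=1/k_i$ for $i\le s$, and $w_i=\theta$ for $i>s$. The
variables with $i>s$ will be called \emph{late}. We call the choice
\emph{admissible} if all monomials of $A$ have weight $\le1$, and if the
weight-one part $\bar A$ of $A$ reduces to
\[
D=\diag(\lambda_1y_1^{k_1},\dots,\lambda_sy_s^{k_s},0,\dots,0),
\qquad\lambda_1,\dots,\lambda_s\ne0,
\]
when the late variables are set to zero.

\begin{lemma}\label{weights}
There is an admissible choice with $\theta=1$.
\end{lemma}

\begin{proof}
The choice $s=0$ with small $\theta$ is admissible. Take an admissible
choice with maximal $s$, and raise $\theta$ as far as possible. Suppose
$\theta<1$. Then $\bar A\ne D$. Note that $\bar A$ satisfies (\ref{wdvv}).

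\emph{Step 1: $\bar A$ is block diagonal for the partition
$\{1\},\dots,\{s\},\{s+1,\dots,n\}$.}
Let $\bar A^{[l]}$ be its part of degree $l$ in the late variables, so
that $\bar A^{[0]}=D$. Assume that the parts of degree less than $l$ are
block diagonal. For $i\le s<j$, the terms of late degree $l-1$ in
$[\pa_i\bar A,\pa_j\bar A]=0$ show that $[\pa_iD,\pa_j\bar A^{[l]}]$ is
block diagonal. Hence $\pa_j\bar A^{[l]}_{ir}=0$ for $r\ne i$. This holds
for all late $j$, so $\bar A^{[l]}$ is block diagonal.

\emph{Step 2: $\bar A$ can be made diagonal.}
From $\pa_iA_{jr}=\pa_jA_{ir}$ we get
\begin{equation}\label{sym}
\pa_i\bar A_{jr}=0\ \text{ if }w_i<w_j,\qquad
\pa_i\bar A_{jr}=\pa_j\bar A_{ir}\ \text{ if }w_i=w_j .
\end{equation}
So the last block depends only on the late variables. Either it is zero,
or $k=1/\theta\ge2$ is an integer and it is the Hessian of a form of
degree $k+2$ satisfying (\ref{wdvv}). By Lemma~\ref{hom}, a rotation of
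the late variables gives $\bar A=\diag(R_1,\dots,R_n)$, where for $j>s$
either $R_j=0$ or $R_j=\lambda_jy_j^k$. By (\ref{sym}), $\pa_lR_i=0$ for
$l<i\le s$.

\emph{Step 3: $R_1,\dots,R_s$ do not contain late variables.}
Fix $j>s$ and put $z=y_j$. For $i\le s$, (\ref{wdvv}) gives
\begin{equation}\label{iijj}
\sum_l\pa_lA_{ii}\;F_{ljj}=\sum_l(\pa_zA_{il})^2 .
\end{equation}
The right side and the terms with $l>s$ have weight $\le2-2\theta$. Let
$\gamma$ be the least number $\ge1-2\theta$ such that $F_{ljj}$ has weight
$\le\gamma+w_l$ for all $l\le s$. Let $g_l$ be the part of $F_{ljj}$ of
weight $\gamma+w_l$.

If $\gamma>1-2\theta$, then some $g_l\neq0$, while (\ref{iijj}) gives
$\sum_{l\le s}g_l\,\pa_lR_i=0$ for all $i\le s$. This is impossible,
because $\det(\pa_lR_i)_{i,l\le s}$ is nonzero, as one sees by setting the
late variables to zero. Hence $\gamma=1-2\theta$. The leading parts of
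(\ref{iijj}) and of $F_{iijj}$ now give
\begin{equation}\label{lead}
\sum_{l=i}^sg_l\,\pa_lR_i=\pa_zR_i\;\pa_z(R_i-R_j),\qquad
\pa_ig_i=\pa_z^2R_i .
\end{equation}

We show that $\pa_zR_i=g_i=0$ by descending induction on $i$. Assume
$g_l=0$ for $l>i$, and put $x=y_i$ and $P=R_i-R_j$. By (\ref{lead}) there
is a polynomial $Q$ with $Q_x=\pa_zR_i$ and $Q_z=g_i$, and it satisfies
$P_xQ_z=P_zQ_x$ and $P_{xz}=Q_{xx}$. Since $Q_x$ has weight
$1-\theta<1-w_i$, we have $\deg_xQ<k_i=\deg_xP$.

Suppose $Q_x\ne0$. Give the other variables generic values and apply
Lemma~\ref{jac}. Then $Q_x=\pa_zR_j$, and this is independent of $z$. As
$R_j$ is zero or a power of $z$ of degree at least two, $Q_x=0$, a
contradiction. Thus $\pa_zR_i=0$, and (\ref{lead}) gives $g_i=0$.

Since $\bar A\neq D$, it follows that $R_j\ne0$ for some $j>s$. Adjoin all
such $y_j$ to $y_1,\dots,y_s$. The remaining variables do not occur in
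$\bar A$, so their weight can be raised slightly. This contradicts the
maximality of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
For (\ref{exc}) the matrix $\pa_zA$ is scalar, so the listed sums are
solutions. Conversely, take the choice given by Lemma~\ref{weights}. Then
$\pa_jA$ is constant for every $j>s$. If $s=0$, then $F$ is cubic and
Lemma~\ref{hom} applies. Otherwise lower $\theta$ to a value in
$(1/k_s,1)$, so that $\bar A=D$. Put $x=y_1$ and $y=(y_2,\dots,y_n)$, and
write
\[
A=\begin{pmatrix}A_{11}&h^T\\ h&A'\end{pmatrix},\qquad M=A_{11}I-A' .
\]
The first row of $[\pa_xA,\pa_jA]=0$ gives
\begin{equation}\label{Mh}
(\pa_xM)\,\pa_jh=(\pa_jM)\,\pa_xh\qquad(j\ge2).
\end{equation}

If $h=0$, the variable $x$ splits off. Otherwise let $\bar h$ be the part
of $h$ of highest weight. This weight lies in $(0,1)$, so
$\deg_x\bar h<k_1$. With $D'$ the lower block of $D$, the leading part of
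(\ref{Mh}) is
\[
k_1\lambda_1x^{k_1-1}\pa_j\bar h=-(\pa_jD')\,\pa_x\bar h .
\]
The right side has $x$-degree at most $k_1-2$, so both sides vanish. Hence
$\bar h=x^be$, where $b\geq1$ and $e\ne0$ is a constant vector with
$e_j=0$ for $j\le s$. For $j>s$ the function $\pa_xh_j=\pa_jA_{11}$ is
constant, so $b=1$. No nonconstant monomial has weight below $w_1$, so
$h=xe$.

Now $\pa_jA_{11}=e_j$, and (\ref{Mh}) gives $A'e=(e\cdot y)e$. Rotate $y$
so that $e=(6c,0,\dots,0)$, and put $z=y_2$. The first two rows of $A$
show that $F=f(x)+c(3x^2z+z^3)+F'(y_3,\dots,y_n)$. Induction on $n$
finishes the proof.
\end{proof}

\subsection{The analytic blocks}
Call an odd analytic germ $u$ \emph{quadric} if $du(0)\ne0$ and there are
quadratic forms $\mathcal C_\tau$, meromorphic in $\tau$ at $0$, such that
$\mathcal C_{u(q)}(q)=1$ wherever $u(q)\ne0$.

\begin{lemma}\label{exist}
The blocks of Definition~\ref{blocks} are well-defined odd potentials. For
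a developable block, $A$ is an odd analytic function of a quadric germ
$u$. For a conic block, the same holds for the pair
$(A_{11}-A_{22},A_{12})$.
\end{lemma}

\begin{proof}
In case (a), the implicit function theorem gives an odd germ $u$, and we
take $\mathcal C_\tau(q)=(\nu(\tau)\cdot q)^2/\tau^2$. Differentiating $F$
twice gives
\begin{equation}\label{devA}
A(q)=\int_0^{u(q)}\nu\nu^T\rho\,d\tau .
\end{equation}

In case (b), let $C,S$ solve $C'=-\kappa S$, $S'=C$, $C(0)=1$, $S(0)=0$.
Then (\ref{Z}) is solved by $Z=C(t)\alpha(\tau)+S(t)\beta(\tau)$, where
\[
\alpha'=L\beta,\qquad\beta'=-\kappa L\alpha,\qquad\alpha(0)=0,\qquad\beta(0)=e .
\]
Here $\alpha$ is odd and $\beta$ is even, so $Z$ is an odd local
diffeomorphism. The symmetric matrix $A=tI+\int_0^\tau L$ satisfies
$d(A\,dZ)=(Z_\tau-LZ_t)\,dt\wedge d\tau=0$, so it is the Hessian of an odd
potential. Take $u=\tau$. Since $C^2+\kappa S^2=1$, we may take
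\[
\mathcal C_\tau(q)=\frac{\det(q,\beta)^2+\kappa\det(\alpha,q)^2}{\det(\alpha,\beta)^2}.
\qedhere
\]
\end{proof}

\section{The BG normalization of the perturbed oscillator}
Let $X(t)=q\cos t+p\sin t$. We write $\av{\cdot}$ for the average along
the flow of $H_0$, so that $\av U$ is the mean of $U(X(t))$. The mean over
two angles $t,s$ is written $\dav{\cdot}$.

As in \cite{M} and \cite{U1}, the BGNF
$G=H_0+\varepsilon G_1+\varepsilon^2G_2+\cdots$ of a Hamiltonian $K$ is
defined by
\[
G(\pa_\eta W,\eta)=K(q,\pa_qW),\qquad
W=q\cdot\eta+\varepsilon W_1+\varepsilon^2W_2+\cdots,
\]
together with $\av{G_k}=G_k$ and $\av{W_k}=0$.

\begin{lemma}\label{second}
Let $K=H_0+\varepsilon V+\varepsilon^2U$ with $V$ odd. Then $G_1=0$ and
$G_2=\av U+G_V$, where
\begin{equation}\label{GV}
G_V=-\frac\pi4\dav{\,|\sin(s-t)|\;\nabla V(X(t))\cdot\nabla V(X(s))\,}.
\end{equation}
Hence an even potential $U$ is a partner of $V$ if and only if $\av U=G_V$.
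\end{lemma}

\begin{proof}
Let a dot denote $\eta\cdot\pa_q-q\cdot\pa_\eta$, the derivative along the
flow. The first-order equation is $G_1=\dot W_1+V$. Thus $G_1=\av V=0$ and
$W_1$ is odd. The second-order equation is then
\[
G_2=\dot W_2+U+\tfrac12\bigl(|\pa_qW_1|^2-|\pa_\eta W_1|^2\bigr).
\]
Put $Y=\pa_\eta W_1$. Differentiating $\dot W_1=-V$ gives
$\pa_qW_1=-\dot Y$ and $\ddot Y+Y=\nabla V$. Hence
$G_2=\av U-\frac12\av{Y\cdot\nabla V}$. Both $Y$ and $\nabla V$ are even,
so they have period $\pi$ along the flow. Therefore $Y$ is the convolution
of $\nabla V(X(\cdot))$ with
$\sum_{k\ \mathrm{even}}e^{ikt}/(1-k^2)=\frac\pi2|\sin t|$.
\end{proof}

\begin{remark}
The restriction to odd $V$ costs nothing. Let $V=V_e+V_o$ have an even and
an odd part. The terms of the second-order equation that are bilinear in
$V_e$ and $V_o$ are odd, so their average is zero. Thus
$H_0+\varepsilon V$ shares its BGNF through order $\varepsilon^2$ with
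$H_0+\varepsilon V_e+\varepsilon^2U$, for an even $U$, exactly when $U$ is
a partner of $V_o$.
\end{remark}

Put $\Omega_{ij}=\pa_{q_i}\pa_{p_j}-\pa_{q_j}\pa_{p_i}$. The necessity in
the next lemma is noted for $n=2$ in \cite{YN}, and the uniqueness in
\cite{YN} and \cite{GUW}.

\begin{lemma}\label{john}
An analytic germ $G(q,p)$ that is invariant under the flow equals $\av U$
for an even analytic germ $U(q)$ if and only if $\Omega_{ij}G=0$ for all
$i,j$. The germ $U$ is determined by $G(q,0)$.
\end{lemma}

\begin{proof}
Clearly $\Omega_{ij}\,U(X(t))=0$. Conversely, $G$ is even, and
$\av U(q,0)=G(q,0)$ has the unique even solution
$U^{(2m)}=G^{(2m)}(q,0)/\av{\cos^{2m}t}$. This series converges, because
$1/\av{\cos^{2m}t}=O(\sqrt m)$.

Suppose $G-\av U\ne0$, and let $g$ be its part of lowest degree in $p$.
This degree is positive. Invariance gives $q\cdot\pa_pg=0$.
Differentiating in $q_j$ and using $\Omega_{ij}g=0$, we get
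$(1+q\cdot\pa_q)\pa_{p_j}g=0$. Hence $\pa_pg=0$, a contradiction.
\end{proof}

For even $m,l\ge0$ and for $r\ge0$, Appendix~\ref{appA} shows that
$I_r(m,l)=\dav{|\sin(s-t)|^r\cos^mt\,\cos^ls}$ is given by
\begin{equation}\label{I}
I_r(m,l)=\frac{\Gamma(\frac{r+1}2)\,\Gamma(\frac{m+l+r}2+1)}
{\pi^{3/2}\,\Gamma(\frac{m+l}2+1)}\cdot
\frac{\Gamma(\frac{m+1}2)}{\Gamma(\frac{m+r}2+1)}\cdot
\frac{\Gamma(\frac{l+1}2)}{\Gamma(\frac{l+r}2+1)} .
\end{equation}
For odd $m,l$ this gives
$I_1(m-1,l-1)=\frac2\pi\frac{m+l-1}{ml}\av{\cos^{m+l-2}t}$. Setting $p=0$
in (\ref{GV}) therefore proves the uniqueness of the partner and formula
(\ref{partner}).

We next make the equations $\Omega_{ij}G_V=0$ explicit. For odd germs
$P,Q$ put $\hat P=E(E+2)P$ and
\[
B(P,Q)=\dav{\,\sin(s-t)\,|\sin(s-t)|\;\hat P(X(t))\,\hat Q(X(s))\,}.
\]
On a plane with linear coordinates $(x,z)$, the $j$-th transvectant is
\[
(P,Q)_j=\sum_{i=0}^j(-1)^i\binom ji\,
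\pa_x^{j-i}\pa_z^iP\;\pa_x^i\pa_z^{j-i}Q .
\]
For odd $j$ we define the formal series
\begin{equation}\label{T}
T_j(P,Q)=\sum_{a,b\ge j}\mu_j(a)\mu_j(b)\,(P^{(a)},Q^{(b)})_j,\qquad
\mu_j(a)=\frac{\Gamma(\frac{a-j+1}2)}{\Gamma(\frac a2)}>0 .
\end{equation}
We call $a+b$ the \emph{total degree} of a term. Both $B$ and $T_j$ are
antisymmetric, and $T_1$ is the Jacobian. For matrices we put
$T_j(A,A')_{il}=\sum_kT_j(A_{ik},A'_{kl})$, and likewise for $B$.

\begin{theorem}\label{hierarchy}
Let $V$ be an odd potential, $F$ its prepotential and $A=\Hess F$. The
following are equivalent:
\begin{enumerate}
\item[(i)] $V$ has a partner;
\item[(ii)] $B(A,A)=0$;
\item[(iii)] $T_j(A,A)=0$ for every odd $j$, on every plane through the
origin.
\end{enumerate}
The case $j=1$ of (iii) is equivalent to (\ref{wdvv}).
\end{theorem}

\begin{proof}
For a function $\Phi(X,Y)$ of two points, the chain rule gives
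\[
\Omega_{ij}\bigl[\Phi(X(t),X(s))\bigr]
=\sin(s-t)\,(\pa_{X_i}\pa_{Y_j}-\pa_{X_j}\pa_{Y_i})\Phi .
\]
Since $\Hess V=\hat A$, we get $\Omega_{ij}G_V=-\frac\pi2B(A,A)_{ij}$.
Lemmas~\ref{second} and \ref{john} now show that (i) and (ii) are
equivalent.

The orbit $X(t)$ lies in a plane, so (ii) can be tested plane by plane. By
the Clebsch-Gordan decomposition \cite{O}, each polynomial of bidegree
$(a,b)$ on $\R^2\times\R^2$ is a linear combination of the polynomials
\[
\Phi=\det(X,Y)^j\,\ell(X)^{a-j}\ell(Y)^{b-j},\qquad0\le j\le\min(a,b),
\]
where $\ell$ is a linear form. Let $a,b$ be odd and $N=a+b$. Cayley's
operator $\Omega=\pa_{X_1}\pa_{Y_2}-\pa_{X_2}\pa_{Y_1}$ satisfies
$\Omega\Phi=j(N-j+1)\Phi/\det(X,Y)$. Thus $\Omega^i\Phi|_{X=Y}$ vanishes
for $i\ne j$. For $i=j$ it equals $\ell^{N-2j}$ times a positive constant
depending only on $N$ and $j$.

On the other hand, $\det(X(t),X(s))=\sin(s-t)\det(q,p)$, and
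$\ell(X(t))=\varrho\cos(t-t_0)$ for some $\varrho$ and $t_0$. Hence the
mean of $\sin(s-t)|\sin(s-t)|\,\Phi(X(t),X(s))$ is zero for even $j$, by
reflection about $t_0$. For odd $j$ it is
\[
\det(q,p)^j\,\varrho^{N-2j}\,I_{j+2}(a-j,b-j).
\]
By (\ref{I}), $a(a+2)\,b(b+2)\,I_{j+2}(a-j,b-j)$ equals
$\mu_j(a)\mu_j(b)$ times a positive constant depending only on $N$ and
$j$. Since $(P,Q)_j=\Omega^j[P(X)Q(Y)]|_{X=Y}$, linearity gives
\begin{equation}\label{BT}
B(P,Q)=\sum_N\ \sum_{j\ \mathrm{odd}}c_{N,j}\,\det(q,p)^j\,
\av{T_j(P,Q)^{(N-2j)}},\qquad c_{N,j}>0 .
\end{equation}
So (iii) implies (ii). If (iii) fails, choose $N$ and the least $j$ with
$T_j(A,A)^{(N-2j)}\ne0$. Divide the part of degree $N$ of $B(A,A)$ by
$\det(q,p)^j$ and set $p=0$. The result is nonzero, so (ii) fails.

Finally, the case $j=1$ says that the closed two-form $dA\wedge dA$ has
zero contraction with $E$. Its Lie derivative along $E$ then vanishes.
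This derivative multiplies each homogeneous part by a positive number, so
$dA\wedge dA=0$, which is (\ref{wdvv}). The converse is clear.
\end{proof}

\section{Proof of the main theorem}
\subsection{Part I: sufficiency}
All cases rest on the following lemma, which is proved in
Appendix~\ref{appB}.

\begin{lemma}\label{conic}
Let $u$ be a quadric germ on $\R^2$, and let $\varphi,\chi$ be odd
analytic germs in one variable. Then $B(\varphi(u),\chi(u))=0$.
\end{lemma}

Let $F$ be a developable block. By Lemmas~\ref{exist} and \ref{conic},
$B(A_{ik},A_{kl})=0$ on every plane on which $du(0)\ne0$. By continuity,
$B(A,A)=0$.

In two variables the matrix $B(A,A)$ is antisymmetric, with upper entry
$B(A_{11}-A_{22},A_{12})$. For a conic block this vanishes by the same two
lemmas. For (\ref{exc}) it is $B(f''(x),6cx)$, which vanishes by
Lemma~\ref{conic} with $u=x$. In one variable there is no condition.

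The Hessian of an orthogonal sum is block diagonal, so the equation
$B(A,A)=0$ passes to orthogonal sums. Moreover $E(E-2)$ and its inverse
preserve the class of polynomials listed in (I). By
Theorem~\ref{hierarchy}, all the potentials listed in Theorem~\ref{main}
have partners.

\subsection{Part II: necessity}
From now on $V\neq0$ has a partner, so $F$ satisfies (\ref{wdvv}) and the
other equations of Theorem~\ref{hierarchy}(iii).

\subsubsection{Proof of (I)}
By Theorem~\ref{poly}, $F$ has the stated form, and hence so has $V$. If
$V$ has no cubic part, all the constants $c$ vanish. If $V$ is
homogeneous, Lemma~\ref{hom} applies.

\subsubsection{Proof of (II)}
The lowest homogeneous part of $F$ satisfies (\ref{wdvv}). By
Lemma~\ref{hom} there are orthonormal coordinates $(x,y_2,\dots,y_n)$ in
which the lowest part of $A$ is
\[
A^{(a)}=\diag(\lambda x^a,\lambda_2y_2^a,\dots,\lambda_ny_n^a),\qquad\lambda\ne0 .
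\]
If $a=1$, then $\lambda_2=\dots=\lambda_n=0$ by the assumption on
$V^{(3)}$. Let $e_1$ be the unit vector of the $x$-axis, and write
\[
A(\tau e_1)e_1=A_{11}(\tau e_1)\,e_1+\sum_{b>a}r_b\tau^b,\qquad r_b\perp e_1 .
\]
Factor the derivative of this vector as $\rho(\tau)\nu(\tau)$, where
$\nu\cdot e_1=1$. Then $\rho$ and $\nu$ are even and analytic, and
$\nu(0)=e_1$. Let $F^*$ be the developable block with these data, and put
\[
A^*=\Hess F^*,\qquad H=A-A^*,\qquad h=He_1 .
\]
We have $u=x+O(|q|^3)$ and $u(xe_1)=x$. By (\ref{devA}), $h$ vanishes on
the $x$-axis, and $H^{(a)}=\diag(0,\lambda_2y_2^a,\dots,\lambda_ny_n^a)$.
We claim that
\begin{equation}\label{claim}
h=0\qquad\text{and}\qquad Hr_b=0\ \text{ for all }b .
\end{equation}

Suppose not. Let $N$ be the least of the numbers $a+\ord h$ and
$b+\ord(Hr_b)$, and put $d=N-a$. Then $d>a$. By Part~I and
Theorem~\ref{hierarchy}, $T_j(A^*,A^*)=0$, so $T_j(A^*,H)+T_j(H,A)=0$. The
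$(1,i)$ entry of this equation is
\[
T_j(A^*_{11},h_i)+\sum_{b>a}T_j\bigl(u^b,(Hr_b)_i\bigr)-\sum_kT_j(A_{ki},h_k)=0 .
\]
For $i\ge2$, its part of total degree $N$ is
\begin{equation}\label{split}
T_j(P,h_i^{(d)})+\sum_{a<b\le d}T_j\bigl(x^b,(H^{(N-b)}r_b)_i\bigr)=0,
\qquad P=\lambda x^a-\lambda_iy_i^a .
\end{equation}
In the sum, $N-b<d\le\ord h$. Since $H$ is a Hessian, $H^{(N-b)}$ has zero
first row and is independent of $x$.

Take $j=a+2$ and restrict to a plane $y=zv$, with $v$ fixed. The first
term and the term $b=d$ vanish, because each has an argument of degree
$a<j$. Each remaining term is a positive multiple of
$(H^{(N-b)}(v)r_b)_i\,x^{b-j}z^{N-b-j}$. These monomials are distinct, so
\begin{equation}\label{lower}
H^{(N-b)}r_b=0\qquad(a<b<d).
\end{equation}

Since $T_j(x^a,x^d)=0$, equation (\ref{split}) now reads
\[
T_j(P,S)=0\quad\text{for all odd }j,\qquad S=h_i^{(d)}+(r_d)_i\,x^d .
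\]
The case $j=1$ gives $dP\wedge dS=0$. By Euler's identity, $S^a$ is then a
constant multiple of $P^d$. If $\lambda_i=0$, it follows that $S$ is a
multiple of $x^d$. If $\lambda_i\ne0$, then $a\ge3$ and $P$ is
square-free. So either $S=0$, or $m=d/a$ is an integer and $S$ is a
nonzero multiple of $P^m$. In the $(x,y_i)$-plane, the coefficient of
$x^{d-3}y_i^{a-3}$ in $(P,P^m)_3$ is
\[
\lambda^m\lambda_i\,a(a-1)(a-2)\,d\,\bigl[(d-1)(d-2)-(a-1)(a-2)\bigr]\ne0 .
\]
Hence $S=0$ when $\lambda_i\neq0$.

In both cases $h_i^{(d)}$ is a multiple of $x^d$. It vanishes on the
$x$-axis, so $h_i^{(d)}=0$, and then $\lambda_i(r_d)_i=0$. Thus
$H^{(a)}r_d=0$. Also $\pa_ih_1^{(d)}=\pa_xh_i^{(d)}=0$ for $i\ge2$, so
$h_1^{(d)}$ depends only on $x$ and vanishes too. Together with
(\ref{lower}), this contradicts the definition of $N$, and proves
(\ref{claim}).

Let $\Lambda$ be the span of $e_1$ and all the $r_b$. It contains the
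curve $\nu$, so $F^*$ depends only on the component of $q$ in $\Lambda$.
By (\ref{claim}), $F-F^*$ depends only on the component in
$\Lambda^\perp$. It has no cubic part, and it satisfies $B(H,H)=0$.
Induction on $n$ shows that $F$ is an orthogonal sum of developable blocks.

Suppose now that $V$ is real analytic on $\R^n$. Then so is
$F(q)=\frac12\int_0^1(s^{-3}-s^{-1})V(sq)\,ds$, and so is each block,
being a restriction of $F$. By (\ref{devA}) and analytic continuation, the
Laplacian of a block equals $\int_0^\tau|\nu|^2\rho$ on the whole
hyperplane $\nu(\tau)\cdot q=\tau$, for small $\tau$. If the block is
nonzero, this value is strictly monotone in small $\tau$, because $\rho$
is even. The hyperplanes are therefore disjoint, and hence parallel. So
each block depends on one variable only, and $V$ is separable.

\subsubsection{Proof of (III)}
By (II) and Lemma~\ref{hom}, we may assume that
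$A^{(1)}=\diag(\lambda_1y_1,\lambda_2y_2)$ with $\lambda_1\lambda_2\ne0$.
Put
\[
u=A_{11}-A_{22},\qquad\ell=u^{(1)}=\lambda_1y_1-\lambda_2y_2,\qquad
e=(1/\lambda_1,1/\lambda_2),
\]
so that $\ell(e)=0$. Equation (\ref{wdvv}) says $du\wedge dA_{12}=0$.
Hence $A_{12}=\chi(u)$ with $\chi$ odd and analytic, and $\chi'(0)=0$. If
$\chi=0$, then $F$ is separable. Otherwise let $b=\ord\chi\ge3$.

For any form $P$, the transvectant $(P,\ell^b)_3$ is a nonzero constant
times $\ell^{b-3}\pa_e^3P$. The part of total degree $b+3$ of
$T_3(u,\chi(u))=0$ therefore gives $\pa_e^3u^{(3)}=0$. Thus
$\pa_e^2u^{(3)}=\kappa\ell$ for some $\kappa\in\R$.

Let $F^*$ be the conic block with these $e$ and $\kappa$ and with
\[
L=\begin{pmatrix}1/2&\chi'\\ \chi'&-1/2\end{pmatrix}.
\]
Put $A^*=\Hess F^*$ and $u^*=A^*_{11}-A^*_{22}$. Then
$u^*(Z(t,\tau))=\tau$ and $A^*_{12}=\chi(u^*)$. The linear part of $Z$ is
$((t+\tau/2)/\lambda_1,(t-\tau/2)/\lambda_2)$, so $F^*$ and $F$ have the
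same cubic part. Differentiating $u^*(Z)=\tau$ twice in $t$ and taking
linear terms gives $\pa_e^2u^{*(3)}=\kappa\ell$.

Suppose $F\ne F^*$, and let $m=\ord(A-A^*)\ge3$. The difference
$A_{12}-A^*_{12}=\chi(u)-\chi(u^*)$ has order at least $m+b-1>m$. So the
lowest part of $F-F^*$ has no mixed monomials, and
\[
P=(u-u^*)^{(m)}=c_1y_1^m+c_2y_2^m\ne0 .
\]
If $m=3$, then $\pa_e^2P=0$ by the choice of $\kappa$. This forces
$c_1=c_2=0$. If $m\ge5$, subtract the equations with $j=3$ for $F$ and
$F^*$:
\[
T_3\bigl(u-u^*,\chi(u)\bigr)+T_3\bigl(u^*,\chi(u)-\chi(u^*)\bigr)=0 .
\]
Linear parts do not contribute to $T_3$, so the second term has total
degree at least $m+b+2$. The part of total degree $m+b$ gives
$\pa_e^3P=0$, which again forces $c_1=c_2=0$. Hence $F=F^*$.

\smallskip\noindent
{\sc Conclusion}.\quad Parts I and II, with the derivation of
(\ref{partner}) in Section~3, establish Theorem~\ref{main}.

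\appendix
\section{Proof of (\ref{I})}\label{appA}
Formula (\ref{I}) is a form of a known triple integral on the circle; see
\cite{BR}, where Gaussian integrals are also used. We include the short
computation. Put $\alpha=\frac{m+r}2+1$ and $\beta=\frac{l+r}2+1$. The
integrand has period $\pi$ in each angle, and the substitution
$\xi=\tan t$, $\eta=\tan s$ gives
\[
I_r(m,l)=\pi^{-2}\iint_{\R^2}|\xi-\eta|^r(1+\xi^2)^{-\alpha}(1+\eta^2)^{-\beta}\,d\xi\,d\eta .
\]
Insert
$\Gamma(\alpha)(1+\xi^2)^{-\alpha}=\int_0^\infty\sigma^{\alpha-1}e^{-\sigma(1+\xi^2)}d\sigma$
and the same formula for $\eta$. Then use the Gaussian moment
\[
\iint_{\R^2}|\xi-\eta|^re^{-\sigma\xi^2-\tau\eta^2}d\xi\,d\eta
=\sqrt\pi\,\Gamma(\tfrac{r+1}2)\,\frac{(\sigma+\tau)^{r/2}}{(\sigma\tau)^{(r+1)/2}} .
\]
This leaves
\[
I_r(m,l)=\frac{\Gamma(\frac{r+1}2)}{\pi^{3/2}\Gamma(\alpha)\Gamma(\beta)}
\int_0^\infty\!\!\int_0^\infty
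\sigma^{\frac{m-1}2}\tau^{\frac{l-1}2}(\sigma+\tau)^{\frac r2}e^{-\sigma-\tau}d\sigma\,d\tau .
\]
In the variables $\sigma+\tau$ and $\sigma/(\sigma+\tau)$ the last
integral is a gamma integral times a beta integral, which yields (\ref{I}).

\section{Proof of Lemma~\ref{conic}}\label{appB}
We write $B$ as a contour integral and show that an involution reverses
its sign. Fix independent $q,p$. By analyticity it suffices to treat all
sufficiently small multiples of $(q,p)$. We may therefore assume that
$t\mapsto u(X(t))$ has exactly two critical points, that both are
nondegenerate, and that $Eu\ne0$ at both. Exchanging the points where $u$
has equal values defines an analytic involution $\iota$ of the circle. It
reverses the orientation, fixes the critical points, and extends
holomorphically to a thin complex annulus.

\emph{(i) The contour integral.}
Use coordinates $(\sigma,t)\mapsto\sigma^{-1/2}X(t)$ on the plane. Then
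$E(E+2)=4\sigma^2\pa_\sigma^2$. Write $\varphi,\chi$ for
$\varphi(u),\chi(u)$. After differentiation, all functions will be
evaluated at $\sigma=1$.

On the span $\mathcal T$ of $1,\cos2\vartheta,\sin2\vartheta$, the
expression
\[
[f,g]=fg''+f''g-f'g'+4fg
\]
is independent of $\vartheta$, so it is a symmetric bilinear form. Let
$\mathbf n(t)\in\mathcal T$ be the function $\frac12\sin^2(\vartheta-t)$.
Then $[f,\mathbf n(t)]=f(t)$. In particular
$[\mathbf n,\mathbf n]=[\mathbf n,d\mathbf n]=0$. Put
\[
g_\varphi(t)=\frac12\int_{t-\pi}^t\varphi_{\sigma\sigma}(s)\,\mathbf n(s)\,ds ,
\]
and define $g_\chi$ in the same way. These are analytic and
$2\pi$-periodic. Since $\varphi$ is odd,
$dg_\varphi=\varphi_{\sigma\sigma}\mathbf n\,dt$. For the same reason,
$B(\varphi,\chi)$ is a constant multiple of
\[
J=\oint[g_\varphi,dg_\chi]
=\frac14\int_0^{2\pi}\!\!\int_{t-\pi}^t\sin^2(t-s)\,
\varphi_{\sigma\sigma}(s)\,\chi_{\sigma\sigma}(t)\,ds\,dt .
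\]

\emph{(ii) Use of the conics.}
Put $f_\tau(\vartheta)=\mathcal C_\tau(X(\vartheta))-1\in\mathcal T$, so
that $\sigma=1+f_u(t)$. Let $c(\sigma,t)=f_u'(t)$, where a prime means
$\pa_\vartheta$. Implicit differentiation gives
\[
u_t+cu_\sigma=0,\qquad c_t+cc_\sigma=f_u''(t).
\]
At $\sigma=1$ we have $f_u(t)=0$. Comparing two-jets at $\vartheta=t$
gives
\[
f_u=f_u''(t)\,\mathbf n-c\,\pa_t\mathbf n,\qquad
[f_u,\mathbf n]=0,\qquad[f_u,f_u]=-c^2 .
\]
Define $\gamma_\varphi=g_\varphi+\varphi_\sigma\mathbf n/c$, which is
meromorphic and single-valued on the annulus. Using
$\varphi_t=-c\varphi_\sigma$, we find
\begin{equation}\label{dgamma}
d\gamma_\varphi
=\frac{\varphi_\sigma}{c^2}\bigl(c\,\pa_t\mathbf n-f_u''(t)\,\mathbf n\bigr)dt
=\frac{f_u}{c^3}\,d\varphi .
\end{equation}
The same holds for $\chi$. Thus $d\gamma_\varphi$ and $d\gamma_\chi$ are
orthogonal to $\mathbf n$, and
\[
[g_\varphi,dg_\chi]=[\gamma_\varphi,d\gamma_\chi]
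-d\,[\gamma_\varphi,\chi_\sigma\mathbf n/c].
\]
The left side is holomorphic. Hence
$J=\oint[\gamma_\varphi,d\gamma_\chi]$ along every contour that goes once
round the annulus in the positive direction and avoids the poles.

\emph{(iii) The involution.}
Since $c^2=-[f_u,f_u]$ is a function of $u$, we have $c\circ\iota=\pm c$.
At a fixed point of $\iota$, the function $c=-u_t/u_\sigma$ has a simple
zero and $\iota'=-1$. So $c\circ\iota=-c$. By (\ref{dgamma}), $\iota$
changes the sign of $d\gamma_\varphi$ and of $d\gamma_\chi$. In particular
$\gamma_\varphi\circ\iota+\gamma_\varphi$ is constant, so $\iota$
preserves $[\gamma_\varphi,d\gamma_\chi]$ up to an exact form. But $\iota$
reverses the direction of the contour. Therefore $J=-J$, and $J=0$. \qed

\end{document}
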